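# Computing harmonic maps on graphs in nearly-linear time

Claude

*Autonomous unpublished manuscript*

## Abstract

We give an algorithm that takes an $m$-edge weighted graph, some of whose vertices are pinned to points of a $d$-dimensional Riemannian manifold, and places the other vertices so that the Dirichlet energy is within a factor $1+\epsilon$ of its minimum. The pinned points must lie in a regular ball of radius $R$. This may be any ball of a Hadamard manifold of bounded curvature, where we set $c=1$, or any spherical cap smaller than a hemisphere, where $c=\cos R$. The cost is dominated by

$$O\big(d\,(1+R)^4c^{-12}\log(m/\epsilon)\big)$$

solves in symmetric diagonally dominant matrices with $O(m)$ entries. For caps larger than a hemisphere the problem is NP-hard.

A second algorithm minimizes the energy within a homotopy class, for symmetric spaces of noncompact type and for pinched negative curvature. In fixed dimension it runs in time $\tilde O(mR)$, where $R$ bounds the distance that any vertex has to travel. In particular it computes Tutte embeddings on hyperbolic surfaces.

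## 1 Introduction

Placing the vertices of a graph so as to minimize the weighted sum of the squared edge lengths is a basic problem in both geometry and computation. In Euclidean space the optimal placement solves a symmetric diagonally dominant (SDD) linear system, and since the work of Spielman and Teng [ST04] it can be found in nearly-linear time. In a curved space the optimal placement is called a *harmonic map*. Its equations are nonlinear, and under positive curvature the energy is not even geodesically convex.

Curved targets arise in many settings, including: (i) crossing-free drawings of graphs on surfaces of higher genus [CdV91]; (ii) low-distortion maps between surfaces [ZLL25]; (iii) experiments with the nonabelian Hodge correspondence [GLM18]; (iv) director fields of liquid crystals [Alo97]; and (v) smoothing and interpolation of manifold-valued data on graphs [BT17, Con22].

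The methods used for these problems either have no global rate of convergence, or have a rate that deteriorates as the graph grows. To our knowledge, no nearly-linear time algorithm was known for general graphs and any curved target, including the hyperbolic plane and the hemisphere.

We give two such algorithms, one for prescribed boundary values and one for a prescribed homotopy class. Section 2 fixes notation, Section 3 reviews earlier work, and Section 4 states our results and the ideas behind them. Section 5 proves the main inequality, and Section 6 turns it into the first algorithm. Sections 7 and 8 develop the second. The Appendix contains the hardness result.

## 2 Preliminaries

Throughout, $G=(V,E,w)$ is a connected graph with $n\ge2$ vertices, $m$ edges and positive weights. The notation $\lesssim$ hides a universal constant, and $\tilde O$ hides polylogarithmic factors. For a vector $\xi$ we write $\operatorname{trunc}\xi=\xi/\max(1,|\xi|)$.

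**The target.** $M$ is a complete connected Riemannian manifold of dimension $d$. For some $\kappa\in[0,1]$, its sectional curvature and injectivity radius satisfy

$$-1\le \sec\le\kappa,\qquad \operatorname{inj}M\ge\pi/\sqrt\kappa .\tag{1}$$

Any manifold with bounded curvature and positive injectivity radius satisfies (1) after rescaling. For $\kappa=0$, $M$ is a Hadamard manifold, and formulas involving $\kappa$ are read as limits. We call the closed ball $B$ with center $p$ and radius $R$ *regular* if $\sqrt\kappa R<\pi/2$. We put $c=\cos(\sqrt\kappa R)$ and $r=\operatorname{dist}(p,\cdot)$.

We use the following standard comparison facts [CE75, Jos17].

* Two points of $B$ are joined by a unique shortest geodesic. It lies in $B$ and depends smoothly on its endpoints.
* A Jacobi field along a geodesic with velocity $a$ satisfies $\ddot J=\mathcal K_aJ$, where $\mathcal K_a$ is symmetric and $-\kappa|a|^2I\preceq\mathcal K_a\preceq|a|^2I$. Hence $\frac{d^2}{dt^2}|J|\ge-\kappa|a|^2|J|$ wherever $J\neq0$. If $J(0)=0$, then $|J(t)|/\sin(\sqrt\kappa|a|t)$ is nondecreasing while $\sqrt\kappa|a|t<\pi$.
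* On $B$, orthogonally to $\nabla r$, the Hessian of $r$ lies between $\sqrt\kappa\cot(\sqrt\kappa r)$ and $\coth r$.
* The curvature tensor is bounded by a universal constant.

**The Dirichlet problem.** We are given a nonempty set $\partial V\subseteq V$ of vertices with prescribed values in $B$. Among the maps $x:V\to M$ with these values, we want to minimize

$$\mathcal E(x)=\tfrac12\sum_{e=(u,v)}w_e\operatorname{dist}(x_u,x_v)^2 .$$

Such a map is *admissible* if all its values lie in $B$.

We extend an admissible map over each edge by a geodesic $x(s)$, $s\in[0,1]$. Primes denote covariant derivatives in $s$, and $\int f$ stands for $\sum_e w_e\int_0^1f\,ds$. Thus $\mathcal E(x)=\frac12\int|x'|^2$.

A *field along $x$* is a vector field that is Lipschitz on the edges, continuous at the vertices, and zero on $\partial V$. The first variation of $\mathcal E$ along a field $\xi$ is

$$g_x(\xi)=\int\langle x',\xi'\rangle=\sum_v\langle g_v,\xi_v\rangle,\qquad g_v=-\sum_{u\sim v}w_{uv}\log_{x_v}x_u .$$

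We measure fields and first variations by

$$N(\xi)=\int\big(|\xi'|^2+|x'|^2|\xi|^2\big),\qquad \|g_x\|=\sup_{\xi\ne0} \frac{g_x(\xi)}{\sqrt{N(\xi)}} .$$

**Two elementary estimates.** Let $\varphi(k)=\min(k,\sqrt k)$.

**Lemma 2.1.** *Let $k\ge0$ and $f=(a-b)^2+\varphi(k)(a^2+b^2)$. The minimum of $\int_0^1(z'^2+kz^2)\,ds$ subject to $z(0)=a$, $z(1)=b$ lies between $f/7$ and $f$. The minimizer satisfies $z''=kz$.*

*Proof.* With $\theta=\sqrt k$, solving $z''=kz$ gives the value $\frac{\theta}{\sinh\theta}(a-b)^2+\theta\tanh(\theta/2)(a^2+b^2)$. The second coefficient lies between $0.46\,\varphi(k)$ and $\varphi(k)$. The first is at most $1$, and at least $0.85$ if $\theta\le1$. If $\theta\ge1$, use $f\le3\varphi(k)(a^2+b^2)$. ∎

**Lemma 2.2.** *Let $J(t)$, $t\in[0,1]$, be a Jacobi field along a geodesic with velocity $a$. Let $K\succeq0$ be parallel along the geodesic, with $\mathcal K_a\preceq K\preceq|a|^2I$ and $\mathcal K_a^2\preceq|a|^2K$. Put*

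$$Z(t)=|\dot J|^2+\langle KJ,J\rangle,\qquad \Delta=\tfrac12|J(1)|^2-\tfrac12|J(0)|^2-\langle J(0),\dot J(0)\rangle .$$

1. *If $|a|\le1$, then $\Delta\le2Z(0)$.*
2. *If $\mathcal K_a\succeq K/\beta$ for some $\beta\ge1$, then $\Delta\ge Z(0)/(2\beta(1+|a|))$.*

*Proof.* Both $|\mathcal K_aJ|$ and $|KJ|$ are at most $|a|\langle KJ,J\rangle^{1/2}$. Hence $|\dot Z|=2|\langle\dot J,(\mathcal K_a+K)J\rangle|\le2|a|Z$. Taylor's formula gives

$$\Delta=\int_0^1(1-t)\big(|\dot J|^2+\langle\mathcal K_aJ,J\rangle\big)\,dt .$$

Part 1 follows from $\int_0^1(1-t)\exp(2t)\,dt<2$. Part 2 follows from $\exp(-2|a|t)\ge(1-t)^{2|a|}$. ∎

**Computation.** We work with real arithmetic and elementary functions. Tangent vectors are stored in orthonormal frames. A *geometric operation* evaluates $\exp$, $\log$, or parallel transport along a geodesic. In Section 8 it may also apply a given isometry or diagonalize the operator $K_a$ defined there. All of these have standard formulas for spheres, hyperbolic spaces and positive definite matrices.

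A solve of $Az=b$ has *relative error* $\vartheta$ if $\|z-A^{-1}b\|_A\le\vartheta\|A^{-1}b\|_A$. A symmetric matrix with $d\times d$ blocks is *block diagonally dominant* (bDD) if $A_{vv}\succeq\big(\sum_{u\ne v}\|A_{uv}\|\big)I$ for all $v$. We use two randomized solvers as black boxes.

**Theorem 2.3** (Koutis, Miller and Peng [KMP10]). *An $n\times n$ SDD system with $m$ nonzero entries can be solved to relative error $\vartheta$ in expected time $m\log^2n\,(\log\log n)^{O(1)}\log(1/\vartheta)$.*

**Theorem 2.4** (Kyng et al. [KLPSS16]). *A positive definite bDD system with $n$ block rows and $m$ nonzero blocks can be solved to relative error $\vartheta$ in time $d^{O(1)}(m\log n+n\log^{2+o(1)}n)\log(1/\vartheta)$.*

Failure probabilities can be made negligible by repeating a solve and keeping the smallest value of $z^TAz-2b^Tz$. We do not mention them again.

## 3 Prior work on harmonic maps and their computation

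Hildebrandt, Kaul and Widman [HKW77] solved the smooth Dirichlet problem for boundary values in a regular ball. Jäger and Kaul [JK79] proved uniqueness there by a maximum principle. The radius is sharp, since antipodal points of a sphere are joined by many geodesics. Łojasiewicz–Simon inequalities for the energy are also known [FM19], but they are local and their constants depend on the domain.

On graphs, Y. Colin de Verdière [CdV91] extended Tutte's embedding theorem [Tut63] to surfaces of nonpositive curvature: minimizing the energy of a triangulation in its homotopy class gives an embedding. É. Colin de Verdière, Despré and Dubois [CDD26] point out that this theorem does not lead to an algorithm. They replace it by a combinatorial analog, computable in quartic time.

The closest earlier work is that of Gaster, Loustau and Monsaingeon [GLM18]. They prove that the discrete energy is strongly convex for surface targets, and deduce that gradient descent converges linearly. Zhu, Lam and Lui [ZLL25] also use gradient descent. Its rate necessarily depends on the graph: already for real values on a path it takes $\Omega(n^2)$ steps.

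For spheres, Alouges [Alo97] introduced an energy-decreasing iteration that solves an elliptic problem in each step. This family of methods is compared experimentally with Riemannian trust-region methods in [BBPS22]. We know of no global rate for either that is independent of the mesh. Burchard [Bur26] suggests, without proof, that nearly-linear solvers should extend to nonlinear geometric energies.

Our second algorithm is a box-constrained Newton method. Such methods were introduced for matrix scaling [CMTV17, ALOW17] and carried over to geodesically convex problems in [AGLOW18]. The nearly-linear implementation of a step in [CMTV17] is for scalar SDD matrices, and it works inside a chain of Schur complements.

## 4 Our contribution

What does curvature add to a Laplacian system? In flat space, an edge keeps its length when both endpoints are moved by the same vector $\xi$. In curved space its squared length $\ell^2$ can change by about $\ell^2|\xi|^2$. We therefore increase the diagonal of the Laplacian by the local energy density. The matrix stays SDD, and the step it prescribes is safe.

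The danger is that this step is too short. Here the ball helps. A strictly convex function on the target, composed with a harmonic map, is subharmonic with Laplacian at least proportional to the energy density. This yields a Hardy inequality, which says that the added diagonal is dominated by the Laplacian up to a factor depending only on the ball. Under positive curvature the same inequality must also absorb the nonconvexity of the energy, and its constant is good enough to do so for every regular ball.

**Theorem 4.1.** *Let $M$ satisfy (1), let the boundary values lie in a given regular ball, and let $0<\epsilon<1/2$. A map with $\mathcal E(x)\le(1+\epsilon)\min\mathcal E$ can be computed in*

$$O\big((1+R)^4c^{-12}\log(m/\epsilon)\big)$$

*rounds. Each round uses $O(m)$ geometric operations and $d$ solves, to relative error $1/2$, in one SDD matrix with $O(m)$ entries. By Theorem 2.3 a round takes time $\tilde O(dm)$, besides the geometric operations.*

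*If the logarithm is replaced by $\log\frac{mU(1+R)}{c\epsilon}$, where $U=w_{\max}/w_{\min}$, then every vertex is within distance $\epsilon$ of its position in the unique admissible minimizer.*

In the second problem there is no boundary. Each oriented edge $e=(u,v)$ carries an isometry $\rho_e$ of $M$, and

$$\mathcal E(x)=\tfrac12\sum_{e=(u,v)}w_e\operatorname{dist}(x_u,\rho_ex_v)^2 .\tag{2}$$

When the $\rho_e$ are deck transformations, this is the energy of drawings of $G$ in a quotient of $M$ within one homotopy class. No Hardy inequality is available now. We instead follow the Hessian closely, which leads to bDD systems with a ball constraint at every vertex.

**Theorem 4.2.** *Let $M$ be a Hadamard manifold of fixed dimension with $\sec\ge-1$. Suppose that either $M$ is a symmetric space and $\beta=1$, or $\sec\le-1/\beta$. Let $w_e\le1$ for all $e$. Given a map $x^0$, $R\ge1$ and $0<\epsilon<1/2$, one can compute $x$ such that*

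$$\mathcal E(x)\le\mathcal E(y)+\epsilon\quad\text{for every }y\text{ with }\max_v\operatorname{dist}(x^0_v,y_v)\le R .$$

*The time is $\beta Rm\,L^{O(1)}$, where $L=\log\big(\beta mR(2+\mathcal E(x^0))/\epsilon\big)$.*

### 4.1 Implications for interpolation and graph drawing

Suppose the boundary values are points of a fixed hyperbolic space, or positive definite matrices of a fixed order, with $O(\log n)$-bit rational coordinates. Then $c=1$ and $R=O(\log n)$. Theorem 4.1 gives time $\tilde O(m\log(1/\epsilon))$ on every graph and for all weights. This covers Tikhonov smoothing as well, since a data term is an edge to a pinned vertex.

On the unit sphere we get the same time for every fixed $R<\pi/2$. For every fixed $R>\pi/2$ the problem is NP-hard (Proposition A.1), so the threshold is exact.

For drawings, the radius in Theorem 4.2 can be bounded in terms of the input.

**Corollary 4.3.** *Let $G$ be a simplicial triangulation of a closed orientable surface with curvature in $[-1,-1/\beta]$, and let the weights lie in $[1/U,1]$. Suppose we are given a homotopic geodesic drawing of energy $\mathcal E_0$ in the form (2), and a bound $\Omega$ on the effective resistance between any two vertices. Then the vertices of the harmonic embedding can be computed to within distance $\epsilon$ in time*

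$$\tilde O\Big(\beta m\big(1+\sqrt{\mathcal E_0(\Omega+U)}\big)\Big),$$

*where the hidden factor is polylogarithmic in $\beta mU(2+\mathcal E_0+\Omega)/\epsilon$.*

For uniform subdivisions of a fixed triangulation with comparable weights, we have $\mathcal E_0=O(1)$ and $\Omega=O(\log n)$. The time is then nearly linear.

## 5 A Global Gradient Inequality

In this section we show that an admissible map with a small gradient is close to optimal, with constants that do not involve the graph. This is an inequality of Polyak–Łojasiewicz type [Pol63], and a quantitative form of the uniqueness theorem of [JK79].

**Theorem 5.1.** *Let $x,y$ be admissible, with $g_y=0$, and let $\eta(s)=\log_{x(s)}y(s)$. Then*

$$\mathcal E(x)-\mathcal E(y)\lesssim(1+R)^2c^{-12}\|g_x\|^2,\qquad N(\eta)\lesssim(1+R)^4c^{-14}\|g_x\|^2 .$$

We first set up notation and prove two lemmas. Write $g=g_x$ and

$$\delta=|\eta|,\qquad\theta=\sqrt\kappa\,\delta<\pi,\qquad\omega=|x'|^2+|y'|^2,\qquad\mu=\frac c{(1+R)^2}.$$

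Let $q(t)=(1-\cos\sqrt\kappa t)/\kappa$ and $\psi=\sqrt{2q(\delta)}$. On the sphere, $\psi$ is the chordal distance. We have $2\delta/\pi\le\psi\le\delta\le2R$ and $|\psi'|\le|\delta'|\le|\eta'|$. Note also that $\sqrt\kappa(1+R)<3$.

The pointwise estimate behind the first lemma is due to Jäger and Kaul. We include its proof.

**Lemma 5.2.** *With $\xi_1=-\frac{\sin\theta}{\theta}\,\eta$, we have $\int\psi'^2-\frac\kappa2\int\omega\psi^2\le g(\xi_1)$.*

*Proof.* Consider a point of an edge where $\delta>0$. Let $a$ and $b$ be the lengths of the components of $x'$ and $y'$ normal to the geodesic from $x(s)$ to $y(s)$. By the second variation formula, $\delta''$ is at least the minimum of $\int_0^\delta(\dot f^2-\kappa f^2)\,dt$ over scalar functions with end values $a,b$. Since $\theta<\pi$, this gives

$$\delta''\ge\sqrt\kappa\,\frac{(a^2+b^2)\cos\theta-2ab}{\sin\theta}\ge-\sqrt\kappa\,(a^2+b^2)\frac{1-\cos\theta}{\sin\theta}.$$

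We have $q(\delta)''=\delta'^2\cos\theta+\delta''\sin\theta/\sqrt\kappa$ and $\psi'^2=\delta'^2(1+\cos\theta)/2$. Also $\delta'$ is the difference of the tangential components of $y'$ and $x'$. Therefore

$$q(\delta)''-\psi'^2\ge-(1-\cos\theta)\big(\tfrac12\delta'^2+a^2+b^2\big)\ge-(1-\cos\theta)\,\omega=-\tfrac\kappa2\,\omega\psi^2 .$$

On the set where $\delta=0$ we have $q(\delta)''\ge0$, and $\psi'=0$ almost everywhere. So the inequality holds almost everywhere, and we may integrate it.

The integral of $q(\delta)''$ consists of terms at the ends of the edges. The gradient of $q(\operatorname{dist}(x,y))$ in its first argument is $\xi_1$. These terms therefore sum to $g_x(\xi_1)$ plus the corresponding value of $g_y$, which is zero. ∎

Now define $h=1-(\kappa+\mu)q(r)=\cos(\sqrt\kappa r)-\mu q(r)$ on $B$, and let $W=\nabla h/h$. Since $q(r)\le R^2/2$, we have $c/2\le h\le\cos(\sqrt\kappa r)$. Hessian comparison puts $\operatorname{Hess}q(r)$ between $\cos(\sqrt\kappa r)$ and $1+R$. As $|\nabla q(r)|\le R$ and $\kappa+\mu\lesssim(1+R)^{-2}$, we obtain

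$$\operatorname{Hess}h\preceq-(\kappa+\mu)h\,I,\qquad|W|\lesssim\frac1{c(1+R)},\qquad|\nabla W|\lesssim\frac1{c^2(1+R)}.\tag{3}$$

The next lemma is the Hardy inequality, obtained by the classical substitution of a positive supersolution.

**Lemma 5.3.** *We have $(\kappa+\mu)\int|x'|^2\psi^2\le\int\psi'^2-g_x(\psi^2W)$. The same holds with $y$ in place of $x$.*

*Proof.* Write $h$ for $h(x(s))$. Since $x$ is geodesic on each edge, (3) gives $h''\le-(\kappa+\mu)|x'|^2h$. Hence

$$\langle x',(\psi^2W)'\rangle=\Big(\psi^2\frac{h'}h\Big)'=\psi'^2-\Big(\psi'-\psi\frac{h'}h\Big)^2+\psi^2\frac{h''}h\le\psi'^2-(\kappa+\mu)|x'|^2\psi^2 .$$

Integrating proves the claim. The argument for $y$ is identical. ∎

*Proof of Theorem 5.1.* Let $H=\int\omega\delta^2$. We bound $H$ first. Add the two inequalities of Lemma 5.3, using $g_y=0$, and apply Lemma 5.2:

$$(\kappa+\mu)\int\omega\psi^2\le2\int\psi'^2-g(\psi^2W)\le\kappa\int\omega\psi^2+g(\xi_0),\qquad \xi_0=2\xi_1-\psi^2W(x).$$

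The terms with $\kappa$ cancel, so $\mu H\lesssim g(\xi_0)$. We have $|\xi_1|\le\delta$ and $|\xi_1'|\le3|\eta'|$. Together with (3) and $\psi\le2R$, this gives $|\xi_0|\lesssim\delta/c$ and $|\xi_0'|\lesssim|\eta'|/c+\delta|x'|/c^2$. Thus $N(\xi_0)\lesssim c^{-4}N(\eta)$, and

$$\mu H\lesssim c^{-2}\|g\|\sqrt{N(\eta)}.\tag{4}$$

Next we compare the energies. For fixed $s$, consider the Jacobi field $J(t)=\partial_s\exp_{x(s)}(t\eta(s))$. With $\bar\eta=\log_yx$, it satisfies

$$J(0)=x',\qquad J(1)=y',\qquad\dot J(0)=\eta',\qquad\dot J(1)=-\bar\eta'.$$

Since $\frac{d^2}{dt^2}|J|\ge-\theta^2|J|$, the ratio $|J(t)|/\cos(\theta(t-\frac12))$ attains its maximum at an endpoint. As $\cos(\theta/2)\ge c$, we get $|J|^2\le\omega/c^2$. Consequently

$$b(t):=\tfrac12\tfrac{d^2}{dt^2}|J|^2+\kappa\delta^2\omega/c^2\ \ge\ |\dot J|^2 .$$

Integrate $b$ over $t$ and then over the graph, and call the result $A$. Because $g_y(\bar\eta)=0$,

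$$A=-g(\eta)+\kappa H/c^2 .$$

Taylor's formula at $t=1$ and $b\ge0$ give $\frac12|x'|^2-\frac12|y'|^2\le\langle y',\bar\eta'\rangle+\int_0^1b\,dt$. Hence

$$\mathcal E(x)-\mathcal E(y)\le A.\tag{5}$$

It remains to bound $N(\eta)$. Let $Y=\int_0^1|\dot J|^2dt$, so that $\int Y\le A$. Since $|\ddot J|\le\delta^2\sqrt\omega/c$ and $\delta\le2R$,

$$|\eta'|^2=|\dot J(0)|^2\le Y+2\int_0^1|\dot J||\ddot J|\,dt\le Y+\frac{4R}c\sqrt{Y\omega\delta^2}.$$

Put $D=A+\mu H$. By Cauchy–Schwarz,

$$N(\eta)\le A+\frac{4R}c\sqrt{AH}+H\lesssim(1+R)^2c^{-2}D.\tag{6}$$

Finally, $\kappa/c^2\le9\mu/c^3$. So (4) and (6) give

$$D\lesssim|g(\eta)|+c^{-3}\mu H\lesssim c^{-5}\|g\|\sqrt{N(\eta)}\lesssim(1+R)c^{-6}\|g\|\sqrt D .$$

Thus $D\lesssim(1+R)^2c^{-12}\|g\|^2$. The theorem follows from (5) and (6). ∎

## 6 Solving the Dirichlet Problem with SDD Systems

The algorithm needs a map that returns points to $B$, and common coordinates for the tangent spaces.

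For the first, define $\Pi:M\to B$ by folding the rays from $p$. For a unit vector $a$ and $0\le t<\pi/\sqrt\kappa$, set

$$\Pi(\exp_p ta)=\exp_p(f(t)a),\qquad f(t)=\min\{t,\ R,\ \pi/\sqrt\kappa-t\}.$$

Send all other points to $p$. Then $f$ is $1$-Lipschitz, $f(t)\le t$, and $\sin\sqrt\kappa f(t)\le\sin\sqrt\kappa t$. By Jacobi field comparison, $\Pi$ stretches neither radial nor angular directions. So it is $1$-Lipschitz, and it fixes $B$. By compactness of $B$, the energy therefore has a global minimizer $y$ that is admissible, and $g_y=0$.

For the second, let $P_o:T_pM=\mathbb R^d\to T_oM$ be parallel transport along the geodesic from $p$ to $o\in B$.

Given an admissible $x$ with edge lengths $\ell_e$, let $S$ be the matrix on $V\setminus\partial V$ with quadratic form

$$\|z\|_S^2=\sum_{e=(u,v)}w_e\Big(|z_u-z_v|^2+\varphi\big((1+R)^2\ell_e^2\big)\big(|z_u|^2+|z_v|^2\big)\Big),$$

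where $z=0$ on $\partial V$. It is SDD and positive definite. For $\mathbb R^d$-valued $z$ we apply it coordinatewise. The constant $C_0$ below is that of Lemma 6.2.

> **HarmonicExtension**
>
> *Input:* graph $G$, boundary values in a regular ball $B$, error $\epsilon$.
> *Output:* admissible map $x$.
>
> 1. Contract $\partial V$ to one vertex and find a maximum-weight spanning tree.
> 2. Give each vertex the value of the boundary vertex from which it hangs in this tree.
> 3. Repeat $O((1+R)^4c^{-12}\log(m/\epsilon))$ times:
>    * Form $S$, and the vectors $\hat g_v=P_{x_v}^{-1}g_v$ for $v\notin\partial V$.
>    * Solve $Sz=\hat g$ to relative error $1/2$.
>    * Set $x_v:=\Pi\big(\exp_{x_v}\operatorname{trunc}(-\tau P_{x_v}z_v)\big)$, where $\tau=1/(27C_0)$.
> 4. Return $x$.

The first lemma shows that truncating a step costs only a constant factor in the quadratic term. This is why no constrained solve is needed here.

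**Lemma 6.1.** *For any field $\xi$ along $x$, the map $x^+_v=\Pi(\exp_{x_v}\operatorname{trunc}\xi_v)$ is admissible, and*

$$\mathcal E(x^+)\le\mathcal E(x)+g_x(\xi)+3N(\xi).$$

*Proof.* Let $\zeta=\operatorname{trunc}\xi$ at every point of every edge. Apply part 1 of Lemma 2.2 to $J(t)=\partial_s\exp_{x(s)}(t\zeta(s))$, with $K=|\zeta|^2I$. The curve $s\mapsto\exp_{x(s)}\zeta(s)$ joins the moved endpoints, so their squared distance is at most $\int_0^1|J(1)|^2ds$. Since $\Pi$ is $1$-Lipschitz,

$$\mathcal E(x^+)\le\mathcal E(x)+g_x(\zeta)+2N(\zeta).$$

Truncation gives $|\zeta|\le|\xi|$ and $|\zeta'|\le|\xi'|$, so $N(\zeta)\le N(\xi)$. Where $|\xi|\le1$ we have $\zeta'=\xi'$ almost everywhere. Where $|\xi|>1$,

$$\langle x',\zeta'-\xi'\rangle\le2|x'||\xi'|\le|\xi'|^2+|x'|^2|\xi|^2 .$$

Hence $g_x(\zeta)\le g_x(\xi)+N(\xi)$. ∎

**Lemma 6.2.** *There is a universal constant $C_0$ such that every $z$ has a field $\xi$ with $\xi_v=P_{x_v}z_v$ and $N(\xi)\le C_0\|z\|_S^2$. Conversely, for every field $\xi$, the vectors $z_v=P_{x_v}^{-1}\xi_v$ satisfy $\|z\|_S^2\lesssim(1+R)^2N(\xi)$.*

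*Proof.* Fix a vector in $T_pM$ and transport it along the geodesics $t\mapsto\exp_p(t\log_px(s))$. Call the result $X(s,t)$. Then $\nabla_t\nabla_sX=\operatorname{Riem}(\partial_t,\partial_s)X$, and $\nabla_sX=0$ at $t=0$.

Here $|\partial_t|\le R$. Also $|\partial_s|\le|x'|$, because $\partial_s$ is a Jacobi field vanishing at $p$, and its length is nondecreasing inside $B$. Thus $|\nabla_sX|\lesssim R|x'||X|$ at $t=1$.

For $\xi(s)=P_{x(s)}z(s)$ on an edge $e$, it follows that $|\xi|=|z|$ and

$$\big||\xi'|-|z'|\big|\lesssim R\ell_e|z| .$$

Both claims now follow from Lemma 2.1, applied coordinatewise with $k=(1+R)^2\ell_e^2$. For the first claim, take $z(s)$ to be the minimizer on each edge. ∎

*Proof of Theorem 4.1.* We first bound the initial energy. Suppose the ends of an edge $e$ receive their values from different boundary vertices. Then $e$ and two tree paths form a path between these boundary vertices. The path has fewer than $n$ edges, all of weight at least $w_e$. By the triangle inequality along its image under $y$, and Cauchy–Schwarz, $e$ contributes at most $n\,\mathcal E(y)$. So the initial energy is at most $mn\,\mathcal E(y)$.

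We next bound the progress in one round. Let $\Gamma=\langle\hat g,S^{-1}\hat g\rangle$. The approximate solution satisfies $\langle\hat g,z\rangle\ge\Gamma/2$ and $\|z\|_S^2\le9\Gamma/4$. By Lemmas 6.1 and 6.2, the energy drops by at least

$$\frac{\tau\Gamma}2-\frac{27}4C_0\tau^2\Gamma=\frac{\tau\Gamma}4 .$$

The second claim of Lemma 6.2 gives $\|g_x\|^2\lesssim(1+R)^2\Gamma$. With Theorem 5.1,

$$\mathcal E(x)-\mathcal E(y)\lesssim(1+R)^4c^{-12}\,\Gamma .$$

Each round therefore removes an $\Omega(c^{12}/(1+R)^4)$ fraction of the excess energy. This proves the bound on the number of rounds.

Finally we bound the distance to $y$. Optimizing over $\xi$ in Lemma 6.1 gives $\|g_x\|^2\le12(\mathcal E(x)-\mathcal E(y))$. The function $\delta$ vanishes on $\partial V$, and $\int\delta'^2\le N(\eta)$. Summing along a path to $\partial V$ and using Theorem 5.1,

$$\max_v\delta_v^2\le\frac n{w_{\min}}N(\eta)\lesssim\frac{n(1+R)^4}{c^{14}\,w_{\min}}\big(\mathcal E(x)-\mathcal E(y)\big).$$

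In particular, the admissible minimizer is unique. Since $\mathcal E(y)\le2mw_{\max}R^2$, the last claim of the theorem follows. ∎

## 7 Ball Constraints by Resolvents

The second algorithm has to minimize $\Phi(z)=\langle g,z\rangle+z^TQz$ subject to $\|z\|_\infty:=\max_v|z_v|\le1$, where $Q$ is bDD. We do this approximately, with logarithmically many unconstrained solves.

The idea is to smooth the gradient at geometrically spaced scales and to truncate at each scale separately. It is related to the multilevel oracle of [CMTV17] and to the gradient smoothing heuristic of [Bur26].

Suppose $\alpha I\preceq Q\preceq2^k\alpha I$. For $0\le j\le k$, let $\lambda_j=2^j\alpha$ and $T_j=\lambda_j(Q+\lambda_jI)^{-1}$. Let $\lambda_{k+1}=\lambda_k$ and $T_{k+1}=I$.

> **BallSolve**
>
> *Input:* bDD matrix $Q$, vector $g$, bounds $\alpha$ and $k$.
> *Output:* vector $z$ with $\|z\|_\infty\le1$.
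>
> 1. For $j=0,\dots,k+1$, set $\zeta_j:=-\operatorname{trunc}\big(T_jg/(2\lambda_j)\big)$, truncating at each vertex.
> 2. Return $z:=\frac1{k+2}\sum_jT_j\zeta_j$.

**Theorem 7.1.** *The output satisfies $\|z\|_\infty\le1$, and $\Phi(z)\le\Phi(\bar z)/(5(k+2))$ for every $\bar z$ with $\|\bar z\|_\infty\le1$.*

*Proof.* We first show that each $T_j$ is a contraction for $\|\cdot\|_\infty$. Let $(Q+\lambda I)f=\lambda\zeta$, and let $v$ maximize $|f_v|$. Diagonal dominance gives $\langle f_v,(Qf)_v\rangle\ge0$, so $|f_v|\le|\zeta_v|$. This proves the claim, and with it $\|z\|_\infty\le1$.

Next we decompose $\bar z$. The resolvent identity reads $T_j-T_{j-1}=\frac12T_j(I-T_{j-1})$ for $1\le j\le k$. Hence $\bar z=\sum_{j=0}^{k+1}T_j\bar z_j$, where

$$\bar z_0=\bar z,\qquad\bar z_j=\tfrac12(I-T_{j-1})\bar z\quad(1\le j\le k),\qquad\bar z_{k+1}=(I-T_k)\bar z .$$

All the pieces satisfy $\|\bar z_j\|_\infty\le2$. For an eigenvalue $\sigma$ of $Q$,

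$$\alpha+\sum_{i=0}^k\frac{\lambda_i\sigma^2}{(\sigma+\lambda_i)^2}\le\sigma+\sum_{i=0}^k\min(\lambda_i,\sigma^2/\lambda_i)\le5\sigma .$$

Expanding in eigenvectors, we get $\sum_j\lambda_j|\bar z_j|^2\le5\bar z^TQ\bar z$.

Finally, $T_jQT_j\preceq\lambda_jI$, and $\zeta_j$ minimizes $\langle T_jg,\zeta\rangle+\lambda_j|\zeta|^2$ over $\|\zeta\|_\infty\le1$. Using the convexity of $\Phi$ and comparing $\zeta_j$ with $\bar z_j/5$,

$$(k+2)\Phi(z)\le\sum_j\Big(\langle T_jg,\zeta_j\rangle+\lambda_j|\zeta_j|^2\Big)\le\sum_j\Big(\tfrac15\langle T_jg,\bar z_j\rangle+\tfrac1{25}\lambda_j|\bar z_j|^2\Big)\le\tfrac15\Phi(\bar z).\quad∎$$

**Note.** Exact solves are not needed. With relative error $\vartheta$ in each solve, the output changes by at most $\vartheta2^k(|g|/\alpha+\sqrt n)$ in Euclidean norm, because truncation is $1$-Lipschitz. One more truncation restores feasibility without increasing this error. On the feasible set, $\Phi$ has Lipschitz constant at most $|g|+2^{k+1}\alpha\sqrt n$.

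## 8 Solving in a Homotopy Class

We now work with the energy (2), under the hypotheses of Theorem 4.2. It is geodesically convex. Let $K_a=\mathcal K_a$ if $M$ is symmetric, and $K_a=|a|^2I-aa^T$ in the pinched case. In both cases $K_a$ is parallel along the geodesic with velocity $a$, and

$$0\preceq K_a/\beta\preceq\mathcal K_a\preceq K_a\preceq|a|^2I,\qquad\langle K_ab,b\rangle=\langle K_ba,a\rangle .\tag{7}$$

In particular, both parts of Lemma 2.2 apply with $K=K_a$.

For an edge $e=(u,v)$, let $x(s)$ be the geodesic from $x_u$ to $\rho_ex_v$, and let $K=K_{x'(0)}$. Let $O_e:T_{x_v}M\to T_{x_u}M$ be the differential of $\rho_e$ followed by parallel transport back along this geodesic. For tangent vectors $z_v\in T_{x_v}M$, define

$$f_e(z)=|z_u-O_ez_v|^2+\langle\varphi(K)z_u,z_u\rangle+\langle\varphi(K)O_ez_v,O_ez_v\rangle .$$

**Lemma 8.1.**

1. *If $\|z\|_\infty\le1$, then $\mathcal E(\exp_xz)\le\mathcal E(x)+d\mathcal E_x(z)+2\sum_ew_ef_e(z)$.*
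2. *For any map $y$, with $\eta_v=\log_{x_v}y_v$,*

$$\sum_ew_ef_e(\eta)\le14\beta\,(1+\|\eta\|_\infty)\big(\mathcal E(y)-\mathcal E(x)-d\mathcal E_x(\eta)\big).$$

*Proof.* For a vector field $\xi$ along an edge, apply Lemma 2.2 to $J(t)=\partial_s\exp_{x(s)}(t\xi(s))$. By (7),

$$Z(0)=|\xi'|^2+\langle K_\xi x',x'\rangle=|\xi'|^2+\langle K_{x'}\xi,\xi\rangle .$$

In a parallel frame along the edge, $K_{x'}$ is the constant matrix $K$. Apply Lemma 2.1 in each eigendirection of $K$. It shows that the minimum of $\int_0^1Z(0)\,ds$, over fields with the end values prescribed by $z$, lies between $f_e(z)/7$ and $f_e(z)$.

For part 1, take the minimizing field. It satisfies $\xi''=K\xi$, so $|\xi|^2$ is convex and $|\xi|\le1$. Integrate part 1 of Lemma 2.2 over $s$, as in Lemma 6.1.

For part 2, take $\xi(s)=\log_{x(s)}y(s)$, where $y(s)$ is the geodesic from $y_u$ to $\rho_ey_v$. The distance between two geodesics is convex, so $|\xi|\le\|\eta\|_\infty$. Here $J(0)=x'$ and $J(1)=y'$, so $\int\Delta=\mathcal E(y)-\mathcal E(x)-d\mathcal E_x(\eta)$. Integrate part 2 of Lemma 2.2. ∎

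To keep the iterates near $x^0$ we add a small exponential penalty, as is done for matrix scaling in [CMTV17]. With $r_v=\operatorname{dist}(x^0_v,x_v)$ and $\nu=\epsilon/(8n)$, let

$$\Psi(x)=\nu\sum_v\cosh(r_v/R),\qquad F=\mathcal E+\Psi,$$

$$z^TQz=2\sum_ew_ef_e(z)+\frac{2\nu}R\sum_v\cosh(r_v/R)\,|z_v|^2 .$$

The matrix $Q$ is bDD. Indeed each $O_e$ is orthogonal, and the remaining terms are positive semidefinite diagonal blocks.

> **HomotopySolve**
>
> *Input:* graph $G$, isometries $\rho_e$, map $x^0$, radius $R$, error $\epsilon$.
> *Output:* map $x$.
>
> 1. Set $x:=x^0$.
> 2. Repeat $O(\beta RL^4)$ times:
>    * Set $z:=\textbf{BallSolve}(Q,\operatorname{grad}F(x))$.
>    * If $F(\exp_xz)<F(x)$, set $x:=\exp_xz$.
> 3. Return the iterate with the smallest value of $\mathcal E$.

*Proof of Theorem 4.2.* We first check that $\Phi$ bounds the change in $F$. Since $R\ge1$, Hessian comparison puts the Hessian of $\cosh(r_v/R)$ between $0$ and $\cosh(r_v/R)/R$. Along a step of length at most $1$, $\cosh(r_v/R)$ grows by a factor less than $3$. With part 1 of Lemma 8.1 and $g=\operatorname{grad}F(x)$, this gives

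$$F(\exp_xz)\le F(x)+\Phi(z)\qquad\text{whenever }\|z\|_\infty\le1 .\tag{8}$$

Every iterate satisfies $F(x)\le\mathcal E(x^0)+1$, and so $r_v\lesssim RL$. Also $\varphi(K)\preceq\ell_e^2I$ on each edge, so $Q\succeq(\nu/R)I$ and $\|Q\|\lesssim m+F(x)$. We may therefore take $\alpha=\nu/R$ and $k=O(L)$ in BallSolve.

We next bound the progress. Fix $y$ as in the theorem, and note that $\Psi(y)\le2n\nu=\epsilon/4$. Suppose that every iterate has $\mathcal E(x)>\mathcal E(y)+\epsilon$. Then

$$F(x)-F(y)\ge\Psi(x)+3\epsilon/4 .\tag{9}$$

Let $\eta=\log_xy$ and $A=-\langle g,\eta\rangle$. We have $\|\eta\|_\infty\lesssim RL$. By convexity of $F$ and (9), $A\ge F(x)-F(y)\ge\Psi(x)$. By convexity of $\Psi$,

$$\mathcal E(y)-\mathcal E(x)-d\mathcal E_x(\eta)\le F(y)-F(x)+A\le A .$$

Part 2 of Lemma 8.1 now gives

$$\eta^TQ\eta\lesssim\beta RL\cdot A+\frac{(RL)^2}R\,\Psi(x)\lesssim\beta RL^2A .$$

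Choose $\Theta=O(\beta RL^2)$ with $\Theta\ge\|\eta\|_\infty$ and $\eta^TQ\eta\le\Theta A/2$. Then $\eta/\Theta$ is feasible, and $\Phi(\eta/\Theta)\le-A/(2\Theta)$. By Theorem 7.1 and (8), the round decreases $F$ by at least

$$\frac{F(x)-F(y)}{10(k+2)\Theta}.$$

This quantity is at least $\exp(-O(L))$, while $|g|$, $1/\alpha$ and $2^k$ are at most $\exp(O(L))$. By the Note in Section 7, solves with relative error $\exp(-O(L))$ lose at most half of the decrease.

After $O(k\Theta L)=O(\beta RL^4)$ rounds we reach $F(x)-F(y)<3\epsilon/4$, which contradicts (9). So some iterate has $\mathcal E(x)\le\mathcal E(y)+\epsilon$.

Each round uses $O(m)$ geometric operations and $O(L)$ bDD solves. Theorem 2.4 gives the running time. ∎

*Proof of Corollary 4.3.* Let $M$ be the universal cover, and let $x^0$ be the given drawing. By the theorem of Y. Colin de Verdière [CdV91], the energy has a unique minimizer $y$ in the homotopy class, and $y$ is a geodesic triangulation of the surface.

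We first find a valid radius. Let $\delta_v=\operatorname{dist}(x^0_v,y_v)$. For each edge, $|\delta_u-\delta_v|$ is at most the sum of its lengths in the two drawings. Hence $\sum_ew_e(\delta_u-\delta_v)^2\le8\mathcal E_0$, and any two values of $\delta$ differ by at most $\sqrt{8\mathcal E_0\Omega}$.

Extend both maps over each face by geodesic coning from one of its vertices. Since $y$ is then a homeomorphism, $\log_yx^0$ defines a continuous vector field on the surface. The Euler characteristic is nonzero, so this field vanishes in some face. All edges of both drawings have length at most $\sqrt{2\mathcal E_0U}$. The coning vertex of that face therefore has $\delta_v\le\sqrt{8\mathcal E_0U}$. So we may use

$$R=1+\sqrt{8\mathcal E_0}\,\big(\sqrt\Omega+\sqrt U\big).$$

Run HomotopySolve with error $\epsilon'$, and let $x$ be its output. It remains to turn the energy bound into a distance bound. We follow the observation of [GLM18] that the surface carries no almost parallel vector field.

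Let $z=\log_yx$, so $\|z\|_\infty\lesssim RL$. Apply part 2 of Lemma 8.1 at the base map $y$, where $d\mathcal E_y=0$. For every edge it gives $|z_u-O_ez_v|\le\gamma$, where $\gamma^2\lesssim\beta URL\epsilon'$.

There are $2m/3$ faces. By Gauss–Bonnet, parallel transport around one of them is a rotation by an angle in $[3\pi/m,\pi)$. For a vertex $u$ of this face, the rotation moves $z_u$ by at least $6|z_u|/m$ and by at most $3\gamma$. Thus $|z_u|\le m\gamma/2$.

Across any edge, $|z|$ changes by at most $\gamma$. So $\|z\|_\infty\le2m\gamma$, which is at most $\epsilon$ for a suitable $\epsilon'=\big(\epsilon/(\beta mUR(2+\mathcal E_0))\big)^{O(1)}$. ∎

## 9 Comments / Extensions

The factor $(1+R)^4$ in Theorem 4.1 has two sources. One factor $(1+R)^2$ comes from the Hardy inequality. The other comes from identifying the tangent spaces along rays, which lets us use scalar solves. We have not tried to optimize the exponent of $c$. For the manifolds of Theorem 4.2 the dependence on $R$ can be made nearly linear in the Dirichlet problem too. Deleting the rows and columns of pinned vertices keeps $Q$ block diagonally dominant, and the proof is unchanged.

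Our bounds count real arithmetic and geometric operations, and we have not analyzed bit complexity. Corollary 4.3 approximates an embedding. As with Tutte drawings in the plane, its triangles can be very thin, so a crossing-free output may require a very small $\epsilon$. The bound in the corollary is also not nearly linear for every initial drawing.

Removing the polynomial dependence on $R$ for hyperbolic surfaces remains open. So does the case of singular targets, such as general CAT(0) spaces, where there are no tangent coordinates in which to pose a linear system.

## Appendix: Beyond the Hemisphere

**Proposition A.1.** *Fix $R>\pi/2$. For boundary values in a cap of radius $R$ on the unit sphere $S^2$, it is NP-hard to approximate $\min\mathcal E$ within a factor $1+m^{-O(1)}$, even with polynomially bounded weights.*

*Proof.* We reduce from Max-Cut. Let $p$ be the north pole, and let $a_0,a_1,a_2$ be the points of the equator at longitudes $0,\pi/3,2\pi/3$.

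We first simulate the south pole. Fix two points on opposite meridians, at a common distance from $p$ that lies strictly between $\pi/2$ and $\min(R,\pi)$. Join a free vertex $o$ to both by edges of weight $W_2$. The energy of these two edges has its unique minimum at $o=-p$, where its Hessian is positive definite. By compactness, its excess over the minimum is at least $\gamma W_2\operatorname{dist}(o,-p)^2$, for a constant $\gamma>0$.

A *switch of type $j$* is a free vertex joined by edges of weight $W_1$ to $p$, to $o$, and to the two points of the equator orthogonal to $a_j$. For any points $x,b$ of the sphere,

$$\operatorname{dist}(x,b)^2+\operatorname{dist}(x,-b)^2=\pi^2/2+2\arcsin^2\langle x,b\rangle .$$

So when $o=-p$, the energy of the four edges is minimized exactly at $\pm a_j$. Its excess is at least $(4/\pi^2)W_1\operatorname{dist}(x,\{\pm a_j\})^2$.

Given an instance of Max-Cut, create a switch of type $0$ for each vertex. For each edge, join the two corresponding switches by a path of three unit-weight edges, through new switches of types $1$ and $2$.

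Suppose that $o=-p$ and every switch is at one of its two minima. Each unit edge then has length $\pi/3$ or $2\pi/3$. All three edges of a path can be short exactly when its ends are antipodal. Otherwise the best choice has one long edge, at an extra cost of $\pi^2/6$. So the least energy of such a configuration is an explicit constant minus $\pi^2/6$ times the maximum cut.

It remains to round an arbitrary configuration. The function $\frac12\operatorname{dist}^2$ is $\pi$-Lipschitz in each argument. Moving $o$ by a distance $t$ to $-p$ changes the energy by at most

$$\pi mW_1t-\gamma W_2t^2\lesssim m^2W_1^2/(\gamma W_2).$$

In the same way, then moving each switch to its nearer minimum costs $O(m^2/W_1)$ per switch. Take $W_1=Cm^3$ and $W_2=Cm^2W_1^2$ for a large constant $C$. The total cost of rounding is then below $1/10$.

Hence the minimum energy, known to additive error $1/2$, determines the maximum cut. This minimum is at most polynomial in $m$, so a relative error of $m^{-O(1)}$ suffices. ∎
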